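# Non-proper complete planes of constant mean curvature in homogeneous three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskunuzer, Meeks and Tinaglia conjectured that a simply connected homogeneous three-manifold $X$ contains a complete, non-proper embedded plane of constant mean curvature $H$ whenever $2H$ is less than the Cheeger constant of $X$. This was known in $\mathbb H^3$ and $\mathbb H^2\times\mathbb R$. We prove it for every $X$ and every positive $H$ in that range. The planes are stable, and the construction does not need a rotational symmetry.

*Mathematics Subject Classification:* Primary 53A10, Secondary 49Q05, 53C30, 53C42

## 1 Introduction

A complete surface of finite topology and constant mean curvature embedded in $\mathbb R^3$ is proper, by theorems of Colding and Minicozzi [2] and of Meeks and Tinaglia [11]. This fails in other geometries. Coskunuzer [3] found a non-proper minimal plane in $\mathbb H^3$, and Rodríguez and Tinaglia [12] found such planes in $\mathbb H^2\times\mathbb R$. Coskunuzer, Meeks and Tinaglia then treated mean curvature $H\in[0,1)$ in $\mathbb H^3$ [4] and $H\in(0,\frac12)$ in $\mathbb H^2\times\mathbb R$ [5].

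Let $\operatorname{Ch}(X)$ be the infimum of $\operatorname{Area}(\partial D)/\operatorname{Vol}(D)$ over compact domains $D\subset X$. Conjecture 1.2 of [5] predicts that a simply connected homogeneous three-manifold contains non-proper complete embedded $H$-planes for all $H\in[0,\frac12\operatorname{Ch}(X))$. To our knowledge, no example with $H>0$ was known outside the two spaces above.

**Theorem.** *Let $X$ be a simply connected homogeneous three-manifold and let $0<H<\frac12\operatorname{Ch}(X)$. Then $X$ contains a complete, stable, embedded plane of constant mean curvature $H$ which is not proper.*

The proof uses $H>0$ in an essential way. We do not treat $H=0$, nor the companion conjecture that properness holds for $H\ge\frac12\operatorname{Ch}(X)$.

Our construction resembles the helicoidal-Scherk construction of [12]. There, winding about an axis joins infinitely many sheets into one plane, while each sheet is pushed against a fixed wall. Our planes also wind about an axis, and we use the deck transformation of the cover that unwinds the axis. The use of this cover, and of barriers that change from sheet to sheet, comes from [4, 5].

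In those papers the surface is a graph for a rotational Killing field, which gives both its embeddedness and its topology. A general $X$ has no such field. We obtain both properties by taking the largest region that fits between the barriers. This idea is modelled on the theory of outermost horizons [1, 6, 7].

The spaces with $\operatorname{Ch}(X)>0$ are the following [9, 10]:

- $\widetilde{\mathrm{SL}}(2,\mathbb R)$ with any left invariant metric;
- $\mathbb R^2\rtimes_A\mathbb R$ with its canonical metric, where $\operatorname{Ch}(X)=\operatorname{tr}A>0$.

When $\det A=0$, the second space is isometric either to one of the first kind or to a rescaled $\mathbb H^2\times\mathbb R$, which is covered by [5]. Section 2 builds the plane from a pair of barriers. Sections 3, 4 and 5 provide the barriers for $\widetilde{\mathrm{SL}}(2,\mathbb R)$, for $\det A>0$ and for $\det A<0$.

## 2 Helicoidal examples between two barriers

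For a smooth domain with outward unit normal $N$, write $\mathcal H=\operatorname{div}N$. Its boundary is an $H$-surface when $\mathcal H=2H$. Put $J_\lambda=\operatorname{Per}-\lambda\operatorname{Vol}$.

A closed set is *inner* if it is locally a finite union of smooth domains with $\mathcal H\le2H$. A closed set $O$ of locally finite perimeter, equal to the support of its characteristic function, is *outer* if each point has a neighbourhood $U$ and a number $\lambda>2H$ such that
$$J_{-\lambda}(O;U)\le J_{-\lambda}(O\setminus F;U)\qquad\text{for all }F\Subset U .$$

We use three standard facts. They follow from local calibrations, the submodularity of perimeter, and the regularity theory in [8].

1. A smooth domain with $\mathcal H<-2H$ is outer. An inner set satisfies the displayed inequality with $J_{2H}$ in place of $J_{-\lambda}$. Such inequalities give lower volume density bounds. They pass to finite unions and to unions of compact families of isometric copies.
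2. A set that minimizes $J_{2H}$, subject to containing an inner set and avoiding an outer set, is locally an unconstrained minimizer. So it is bounded by a smooth $H$-surface. The same holds for area minimizers avoiding an outer set.
3. A smooth domain with $\mathcal H\le2H$, or a minimal surface, cannot touch an outer set from the outside.

Let $\ell\subset X$ be an unknotted proper line whose two ends lie on orbits of one-parameter groups of isometries. Let $\Pi:Y\to X\setminus\ell$ be the universal cover, so that $Y\cong\mathbb R^3$, and let $\tau$ generate the deck group.

**Proposition.** *Let $I,O\subset Y$ be disjoint connected sets, with $I$ inner and $O$ outer. Assume the following.*

(a) *$I$ has one end, and one of $I,O$ contains the preimage of a uniform tubular neighbourhood of $\ell$.*

(b) *$H_1(Y\setminus O;\mathbb Z_2)=0$.*

(c) *$O\subset\tau O$, and $I\cap\tau^mO\ne\emptyset$ for some $m$. Each of $I,O$ contains a whole $\tau$-orbit.*

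(d) *There is $\lambda>2H$ with $\operatorname{Per}F\ge\lambda\operatorname{Vol}F$ for all bounded $F\subset Y\setminus(I\cup O)$. For each compact $C$ there is $c$ such that every compact $H$-surface $S\subset Y\setminus\operatorname{int}(I\cup O)$ with $\partial S\subset C$ satisfies $\operatorname{Area}S\le c\operatorname{Length}\partial S$.*

*Then $X$ contains a complete, stable, non-proper embedded $H$-plane.*

*Proof.* Change the metric $\tau$-invariantly inside the tube so that $Y$ is complete and has bounded geometry. Let $\mathcal F$ be the family of connected, one-ended inner sets that contain $I$ and miss $O$. It is closed under finite unions. Call a member *smooth* if it is bounded by a stable $H$-surface.

**Each $B\in\mathcal F$ lies in a smooth member.** Exhaust $Y$ by smooth balls $C_n$. Let $E_n$ be the smallest minimizer of $J_{2H}$ among sets between $B$ and $(B\cup C_n)\setminus O$. The $E_n$ increase by submodularity, and they are connected by (d).

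By facts 2 and 3, $E=\overline{\bigcup E_n}$ misses $O$ and is bounded by an $H$-surface. This surface is stable, because $E$ minimizes against outward variations and the index form takes the same value on $\varphi$ and $|\varphi|$.

To see that $E$ has one end, fix a ball $C$ and a larger ball $C'$ containing the bounded components of $B\setminus C$. Let $F$ be a bounded, relatively open and closed part of $E_n\setminus\operatorname{int}C$. Deleting $F\setminus C'$ gives a competitor, so
$$(\lambda-2H)\operatorname{Vol}(F\setminus C')\le J_{2H}(F\setminus C')\le2\operatorname{Area}(\partial C').$$
By the density bound, $F$ lies in a ball $C''$ independent of $n$. Thus every point of $E_n\setminus C''$ is connected, outside $\operatorname{int}C$, to the end of $B$. Since the $E_n$ increase, the same is true of $E$.

**If $E_k$ is an increasing sequence of smooth members, then $E=\overline{\bigcup E_k}\in\mathcal F$.** Complete two-sided stable $H$-surfaces in $X$ have uniformly bounded second fundamental form [13]. So near a point of $\partial E$ the surface $\partial E_k$ is a union of graphs.

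Two consecutive graphs with $E_k$ between them cannot approach each other. Otherwise their limits would be tangent with mean curvature vectors pointing towards each other, which is impossible for $H>0$. Hence $E$ is locally a union of at most two domains bounded by $H$-surfaces. It is therefore inner, and it misses $O$ by fact 3.

Fix a ball $C$. The areas of the $\partial E_k$ are locally bounded, so by the coarea formula we can enlarge $C$ slightly, depending on $k$, so that $\partial E_k\cap\partial C$ has bounded length. By (d), the part of $\partial E_k$ on a bounded component of $E_k\setminus C$ has bounded area and no closed component. By monotonicity it stays in a ball independent of $k$. As before, $E$ has one end.

**The largest member.** Countably many members suffice to cover the union of the interiors of all members. The two claims therefore show that $\mathcal F$ has a largest member $E$, and that $E$ is smooth. By (c), $\tau E\cup I\in\mathcal F$, so
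$$\tau E\subset E. \tag{1}$$

We next show that $H_1(E;\mathbb Z_2)=0$. By (b), a smooth simple loop $\gamma\subset\operatorname{int}E$ bounds a compact surface $S_0\subset Y\setminus O$. Minimize area among the mod 2 chains $S_0+\partial F$ with $F\subset C_n\setminus O$. For large $n$, monotonicity shows that the component $S$ through $\gamma$ does not reach $\partial C_n$. Away from $\gamma$ it is a smooth minimal surface missing $O$.

Outside $\operatorname{int}E$, the closed $\varepsilon$-neighbourhood of $S$ has $\mathcal H=O(\varepsilon)<2H$. Its union with $E$ thus belongs to $\mathcal F$. By maximality it lies in $E$, so $\gamma$ bounds in $E$.

**The plane.** Let $U$ be the component of $Y\setminus E$ containing $O$, and let $\Sigma=\partial U$. Since $Y$ is simply connected and $E$ is connected, $\Sigma$ is connected.

A simple loop in $\Sigma$ bounds a compact properly embedded surface in $E$. That surface separates $E$, because $H_1(E;\mathbb Z_2)=0$. One of the two sides is compact, because $E$ has one end. Thus every simple loop in $\Sigma$ bounds a compact subsurface. By (d), $\Sigma$ is not closed, so it is a plane. It is complete and stable, and it lies where the metric was not changed.

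We now check embeddedness. By (1) and (c), $U\subset\tau U$. If $\Sigma$ met $\tau\Sigma$, the strong maximum principle would give $U=\tau U$. Then $U$ would contain $\tau^mO$ and so meet $I$, which is false. Hence $\overline U\subset\tau U$. The surfaces $\tau^k\Sigma$ are therefore disjoint and strictly ordered, and $\Pi$ embeds $\Sigma$.

Finally, join a $\tau$-orbit in $I$ to a $\tau$-orbit in $O$ by a compact arc. Every translate of the arc meets $\Sigma$. This gives a divergent sequence in $\Sigma$ with bounded image in $X$, so $\Pi(\Sigma)$ is not proper. ∎

## 3 Examples in $\widetilde{\mathrm{SL}}(2,\mathbb R)$

Let $\mathsf A=\operatorname{diag}(\frac12,-\frac12)$, let $\mathsf N,\mathsf N'$ be the elementary upper and lower nilpotent matrices, and let $\mathsf K=\frac12(\mathsf N-\mathsf N')$. Write $a_\rho=\exp\rho\mathsf A$ and $k_\theta=\exp\theta\mathsf K$, and take $\ell=\{k_\theta\}$. Then
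$$Y=\{(s,\rho,\theta):\rho>0\},\qquad \Pi=k_{-s}a_\rho k_\theta,$$
and $\tau$ adds $2\pi$ to both $s$ and $\theta$. The Maurer–Cartan form is
$$\operatorname{Ad}_{k_\theta}^{-1}\left[\tfrac12(e^{\rho}\mathsf N'-e^{-\rho}\mathsf N)\,ds+\mathsf A\,d\rho+\mathsf K\,d\theta\right].$$
Dropping the term $e^{-\rho}\mathsf N$ changes the metric and its derivatives by $O(e^{-2\rho})$. The result is the metric of $X$ in the Iwasawa coordinates $\exp(\frac s2\mathsf N')a_\rho k_\theta$. We first compute in this model, whose volume form is a constant multiple of $e^\rho\,ds\,d\rho\,d\theta$.

Let $\beta=|\nabla\theta|$. Let $\gamma e$, with $|e|=1$, be the component of $\nabla\rho$ orthogonal to $\nabla\theta$. The functions $\beta,\gamma$ are positive and $2\pi$-periodic in $\theta$. The level sets of $\theta$ are cosets of two-dimensional subgroups of a unimodular group, so they are minimal.

Write the outward normal of $\{\rho\le u(\theta)\}$ as $q\nabla\theta/\beta+\sqrt{1-q^2}\,e$. Then
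$$\mathcal H=\beta q'+\gamma\sqrt{1-q^2},\qquad u'=-\frac{\beta'}{\beta}-\frac{\gamma q}{\beta\sqrt{1-q^2}}. \tag{2}$$
Thus $\mathcal H=2H$ reads
$$q'=f_H(\theta,q):=\frac{2H-\gamma\sqrt{1-q^2}}{\beta},$$
and $u'=-\beta'/\beta-\partial_qf_H$. The function $f_H$ is strictly convex in $q$ and positive near $q=\pm1$.

Periodic solutions exist for small $H>0$, since then $f_H(\theta,0)<0$. At an extremum of a periodic solution we have $\gamma\sqrt{1-q^2}=2H$. By compactness there is a largest value $H_c$ that admits a periodic solution $q_0$. The implicit function theorem forces $\int_0^{2\pi}\partial_qf(\theta,q_0)\,d\theta=0$, so the corresponding function $u_0$ is periodic.

The level sets of $\phi=\rho-u_0$ have $\mathcal H=2H_c$; compare the foliation in [9]. Apply the divergence theorem to $\nabla\phi/|\nabla\phi|$ on
$$\{-R\le\phi\le0,\ 0\le s\le R^2,\ 0\le\theta\le R\}.$$
The volume is of order $R^3$, and all faces but the top one have area $O(R^2)$. Hence $\operatorname{Ch}(X)\le2H_c$, and our $H$ is less than $H_c$.

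It follows that $q_0'>f_H(\theta,q_0)$, so there are periodic solutions $q_-<q_0<q_+$ of $q'=f_H$. For any such solutions, convexity gives
$$(\log(q_0-q_-))'>\partial_qf_H(\theta,q_-),\qquad(\log(q_+-q_0))'<\partial_qf_H(\theta,q_+).$$
So $q_-$ is exponentially attracting and $q_+$ is exponentially repelling, and each is unique on its side of $q_0$. The slope $u'$ has positive mean along $q_-$ and negative mean along $q_+$.

Put $t=\theta-s$. For small $\varepsilon>0$, solve
$$\beta\,\partial_\theta q^\pm+\gamma\sqrt{1-(q^\pm)^2}=2H\pm\frac{\varepsilon}{1+t^2},\qquad q^\pm=q_0\ \text{ at }\theta=s.$$
These solutions tend to $q_-$ as $t\to+\infty$ and to $q_+$ as $t\to-\infty$. The differences, and their derivatives in $s$, are $O(t^{-2})$. Define $u^\pm(s,\theta)$ by (2), with $u^\pm=0$ at $\theta=s$. These functions are $\tau$-invariant, have bounded derivatives, and satisfy
$$u^\pm\ge c|t|-C,\qquad|u^+-u^-|\le C_0 .$$

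Choose an increasing bounded function $\chi(s)$, with bounded derivatives and oscillation greater than $2C_0+1$. Set
$$I=\{\rho\le L+u^-+\chi\},\qquad O=\{\rho\ge L+u^++\chi+C_0+1\}.$$
We have $|ds|=O(e^{-\rho})$. So the dependence on $s$ and the return to the true metric change the mean curvatures by $O(e^{-L-c|t|})$. For large $L$ this is smaller than $\varepsilon/(1+t^2)$. Hence $I$ is inner and $O$ is outer. Conditions (a), (b) and (c) are immediate.

For large $L$, the field $\nabla\phi/|\nabla\phi|$ has divergence at least $H+H_c>2H$ outside $\operatorname{int}I$. This gives the first part of (d). It also shows that $\Delta_S\phi\ge c>0$ at the points where an $H$-surface $S$ is nearly tangent to a level set of $\phi$. Since $\phi$ is bounded below and has bounded derivatives, $\Delta_Se^{K\phi}\ge c'>0$ for large $K$. Integrating gives the second part of (d), and the Proposition applies.

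## 4 Examples in $\mathbb R^2\rtimes_A\mathbb R$ with $\det A>0$

The first part of this section holds for any $A$ with $T=\operatorname{tr}A>0$. Write the metric as $dz^2+|e^{zA}d\mathbf x|^2$, and put
$$h=2H/T\in(0,1),\qquad\kappa=h/\sqrt{1-h^2}.$$
Horizontal translations, the half-turn $\mathbf x\mapsto-\mathbf x$, and the *dilations* $(\mathbf x,z)\mapsto(e^{-sA}\mathbf x,z+s)$ are isometries. Suppose the horizontal slices of a domain are parallel half-planes, and let $v(z)$ be the vertical component of its outward normal. Then
$$\mathcal H=v'+Tv. \tag{3}$$

Condition (d) always holds in these spaces. Its first part follows from $\operatorname{div}\partial_z=T$. For the second, let $V=x_1\partial_1+x_2\partial_2$. On an oriented $H$-surface $S$, $\operatorname{div}_SV=1+N_z^2$. The field $V-\frac2T\partial_z$ is divergence free, so its flux through $S$ is a boundary integral. The first variation formula now shows that
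$$\int_S(1+N_z^2-2hN_z)$$
is a boundary integral with locally bounded integrand. The integrand over $S$ is at least $1-h^2$, which proves (d).

Now assume $\det A>0$. Choose the linear coordinate $x_1$ so that $|dx_1|$ is comparable to $\|e^{-zA}\|$ for $z\ge0$. Put $w(z)=\int_z^\infty|dx_1|\,dz$, which is comparable to $|dx_1|$.

For a smooth function $d(\mathbf x)$ with $\{d\ge0\}$ compact, call $\{Kw(z)\le d(\mathbf x)\}$ a *cap*. As $K\to\infty$ its boundary rises and becomes nearly horizontal, and $\mathcal H=-T+O(1/K)$. For large $K$, a cap is thus both inner and outer.

We first make a cap overhang. Choose $d$ concave and somewhere positive, with $d\le-x_1$ everywhere and $d=-x_1$ near the origin. By (3), for a constant $k\ge-h/2$ the domain $\{x_1\le-kw\}$ has
$$\mathcal H=-Tk/\sqrt{1+k^2}\le H.$$
Let $o=(\mathbf 0,z_0)$. Choose a function $k:X\to[-h/2,K]$ equal to $-h/2$ near $o$ and to $K$ outside a ball $B_R(o)$. For large $R$, its gradient and Hessian can be made as small as we wish. For large $z_0$, the ball lies over the region where $d=-x_1$. Then
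$$I_1=\{kw\le d\}$$
is inner and contains $o$ in its interior. Inside the ball, $kw-d$ increases with $x_1$, so $I_1$ is connected.

Translate $I_1$ slightly in the direction $-x_1$, and let $I_0$ be the union of this translate and its half-turn image. The two parts overlap at $o$. Above the height $z_0+R$ they lie over two disjoint closed convex disks $D_-$ and $D_+$.

Let $\ell\subset\operatorname{int}I_0$ descend vertically over $D_-$, run along $\{x_2=0,\ z=z_0\}$ through $o$, and rise vertically over $D_+$, with its two corners rounded. Let $O_0$ be a cap over an annulus that surrounds $D_-$ and misses both disks. We take $O_0$ above the height $z_0+R$. It links $\ell$ once.

Choose two more caps $I'$ and $O'$ above that height, over overlapping convex disks near the end of $D_-$ farthest from $\ell$. The first disk overlaps $D_-$ and misses the annulus. The second overlaps the annulus and misses $D_\pm$. Lift $I'\cup O'$ to $Y$, keeping the names, and set
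$$I=\Pi^{-1}(I_0)\cup\tau I',\qquad O=\Pi^{-1}(O_0)\cup\bigcup_{j\le0}\tau^jO'. \tag{4}$$

These sets are disjoint and connected, and (c) holds with $m=1$. Pushing vertically down retracts $Y\setminus O$ onto $\Pi^{-1}\{z\le z_0+1\}$, which is simply connected. This gives (b).

It remains to see that $I$ has one end. The preimage of the tube about $\ell$ has one end. A high point of $I$ is joined to the tube within its horizontal slice. Every other point is joined to it by a path of bounded length in $I$. So (a) holds, and the Proposition applies.

## 5 Examples in $\mathbb R^2\rtimes_A\mathbb R$ with $\det A<0$

Let the eigenvalues be $a$ and $-b$, where $a>b>0$ and $T=a-b$. Use linear coordinates $(x,y)$ with
$$|dx|=e^{-az},\qquad|dy|=e^{bz}.$$
The angle between $dx$ and $dy$ is constant. We identify $y$-invariant sets with subsets of the $(x,z)$-plane. This time the inner barrier is a ring, and the outer barrier passes through it.

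### Arches and caps

For $|\eta|<1$ and $T\le\mu<a$, put
$$v(\zeta)=\eta+(1-\eta)e^{-\mu\zeta},\qquad\varphi=\frac v{\sqrt{1-v^2}},\qquad\xi(z)=\int_0^z\varphi(\zeta)e^{-a\zeta}\,d\zeta .$$
The number $\xi(\infty)$ is a positive multiple of
$$\int_\eta^1v(1-v^2)^{-1/2}(v-\eta)^{a/\mu-1}\,dv.$$
This is positive, because the last factor is increasing. Since $\varphi$ decreases, $\xi>0$ on $(0,\infty]$.

We call the smooth curve $|x|=\xi(z)$ an *arch*. By (3), the region below and outside it, its *exterior*, has
$$\mathcal H=T\eta-(\mu-T)(1-\eta)e^{-\mu\zeta}, \tag{5}$$
where $\zeta$ is the height above the bottom of the arch. Dilating and translating gives an arch over any interval, with legs tending to its endpoints.

Concentric arches are strictly nested. Indeed, $a\xi+\varphi e^{-az}$ decreases to $a\xi(\infty)>0$, so $e^{az}\xi$ increases.

Fix $\mu\in(T,a)$. Let $\mathcal A^\pm_r$ be the exterior of the arch over $(-r,r)$ with $\eta=\pm h$. Then $\mathcal A^+_r$ is inner, $\mathcal A^-_r$ is outer, and
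$$\{|x|\ge r+Ce^{-az}\}\subset\mathcal A_r^\pm\subset\{|x|\ge r-Ce^{-az}\}. \tag{6}$$

The *cap* over $[x_1,x_2]$ is now the set
$$\left\{Ke^{-az}\le\frac{(x-x_1)(x_2-x)}{x_2-x_1}\right\}.$$
Fix $K>\max(C,\kappa/a)$ so large that all caps have $\mathcal H<-2H$.

### Funnels

The next lemma ends an arch exterior at a finite value of $y$.

**Lemma.** *Let $\sigma=\pm1$ and $r>r'>0$. There is a closed domain $B$, bounded by a proper plane and with $\mathcal H<2\sigma H$, such that:*

(i) *$B\subset\mathcal A^\sigma_{r'}\cap\{y>\sigma\kappa e^{bz}/b\}$.*

(ii) *As $y\to\infty$, $B$ converges smoothly to $\mathcal A_r^\sigma$ over compact sets of the $(x,z)$-plane.*

(iii) *If $\sigma=-1$, then $\big||x|-r\big|\le o(1)+Ce^{-az}$ on $\partial B$ as $y\to\infty$.*

*Proof.* Put $\vartheta=(\mu+b)/(a+b)<1$, and fix $0<m\le\min\{1,(1-\vartheta)/\vartheta\}$. For $t>0$ and small $\varepsilon$, let
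$$L(t)=r\left(1+(\varepsilon t)^{-m}+(\varepsilon t)^{-a/b}\right).$$
Let $z_0(t)$ be the bottom height of the arch over $(-L,L)$, so that $e^{-az_0}\asymp L$. Put $\zeta=z-z_0(t)$. Near its bottom, the slice $y=t$ of $B$ will be this arch. For $\zeta\ge1$ we construct the right leg as follows; the left leg is treated in the same way.

Let $\Gamma(t)=(L(t),t)$, with conormal $n=dx+|L'|\,dy$. Then $|n|\asymp e^{-az}+|L'|e^{bz}$. Define $z_c(t)$ by $e^{-(a+b)z_c}=|L'|$, and set
$$s(t,z)=\frac1{|n|_z}\int_z^{z_c}\varphi(z'-z_0)\,|n|_{z'}\,dz' .$$
In the slice at height $z$, move $\Gamma(t)$ the signed distance $s$ along the unit normal opposite to $n$. The function $s$ is bounded, and so are its derivatives with respect to $z$ and $\log t$. If $\Gamma$ is replaced by a tangent line and $t$ is frozen in $s$, the resulting surface has vertical normal component $v(\zeta)$. It therefore satisfies (5).

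At height $z$, a unit change of $\log t$ has length
$$\Lambda=t|\Gamma'|\asymp p\,e^{a\zeta}+q\,e^{-b\zeta},\qquad p=\min\{1,(\varepsilon t)^{-m}\},\quad q=\varepsilon^{-1}\max\{1,\varepsilon t\}.$$
By the choice of $m$,
$$\Lambda\ge c\,p^\vartheta q^{1-\vartheta}e^{\mu\zeta}\ge c\,\varepsilon^{\vartheta-1}e^{\mu\zeta}.$$
On a unit ball, our surface differs from the frozen one by $O(1/\Lambda)$ in $C^2$. For small $\varepsilon$ this error is smaller than the negative term in (5). So $\mathcal H<2\sigma H$.

Also $e^{(a+b)(z_c-z_0)}\asymp q/p\ge1/\varepsilon$. Hence, for bounded $\zeta$ and after a dilation, the legs converge smoothly to those of the arch as $\varepsilon\to0$, uniformly in $t$. We may therefore join them to the slowly varying bottom with a cutoff on $1\le\zeta\le2$, keeping the strict inequality.

Each slice of a leg is embedded, because its tangents lie in a fixed angle less than $\pi$. On the legs,
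$$\big||x|-L\big|\le Ce^{-az}\le CLe^{-a\zeta}.$$
Together with (6), this keeps the two legs apart and inside $\mathcal A^\sigma_{r'}$ for large $\zeta$. For bounded $\zeta$ the same follows from the convergence and the nesting of the arches. This defines $B$ and proves (ii) and the first inclusion in (i).

It remains to estimate $y$ on a leg. We have $te^{-bz_c}\asymp\Lambda(z_c)\gg1$. For $z\le z_c$, this gives $y-t=O(e^{bz_c})=o(t)$. For $z\ge z_c$,
$$y-t=\frac{\langle dy,n\rangle}{|n|^2}\int_{z_c}^z\varphi|n|\,dz'=\int_{z_c}^z\varphi\,e^{bz'}dz'+O(e^{bz_c}).$$
Since $\varphi\ge\sigma\kappa$, in both ranges $y\ge t/2+\sigma\kappa e^{bz}/b$. This proves (i). If $\sigma=-1$, then $\varphi<0$ for $z\ge z_c$, so $y\le2t$. This proves (iii). ∎

### The outer barrier

Choose $1\gg\delta\gg\delta_1\gg\delta_2>0$. Let $P$ be the union of the caps over $[-1+\delta,1-\delta]$ and over $[\pm1-\delta_2,\pm1+\delta_2]$, and let $S_0=P\cup\mathcal A_1^-$. The complement of $S_0$ is a layer contained in
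$$\big||x|-1\big|\le\delta+Ce^{-az}. \tag{7}$$
We first fill the bottom of this layer over a bounded range of $y$.

For $2\delta\le t\ll1$, let $S^t$ be the common exterior of the two arches with $\eta=-h$ over $(\pm1-t,\pm1+t)$. By (6) and (7), $S^t\setminus\operatorname{int}S_0$ is compact and lies in $\{e^{-az}\ge ct\}$. Also $S^{2\delta}\supset\{z\le z_1\}$ for some $z_1$ with $e^{-az_1}\asymp\delta$. Let $D$ be the closure of $\{z\le z_1\}\setminus S_0$.

Fix $\lambda\in(2H,T)$ close to $2H$. Let $B$ minimize $J_{-\lambda}$ among sets between $S_0$ and $S_0\cup(D\times[-R,R])$. Since $S_0$ is outer, so is $B$. Let $F=(D\times[-R,R])\setminus B$.

The faces $z=z_1$ and $y=\pm R$ of this region have total area at most $CRe^{-bz_1}+C'$, where $C$ is independent of $\delta$ and $C'$ is independent of $R$. Compare $B$ with $B\cup F$, and use $\operatorname{Per}F\ge T\operatorname{Vol}F$. This gives
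$$(T-\lambda)\operatorname{Vol}F\le2(CRe^{-bz_1}+C').$$

Away from those faces, $F$ satisfies a lower density bound. A unit ball at height $z$ has $y$-extent $O(e^{bz})$. So if $F$ contains the whole segment over a point at height $z\le z_1-1$, then $\operatorname{Vol}F\ge cRe^{-bz}$. For large $R$, the projection of $B$ therefore contains $\{z\le z_1-C_1\}$, with $C_1$ independent of $\delta$. This region, together with $S_0$, contains a neighbourhood of $S^{M\delta}$ for some fixed $M$.

Take the union of the $y$-translates of $B$ over a long compact interval. It contains a neighbourhood of $S^{M\delta}\times[-R',R']$, with $R'$ as large as we wish. Add to it the set with slices $S^{t(y)}$ for $|y|\le R'$, where $t=2\delta$ on $[-1,1]$ and $t$ grows slowly to $M\delta$ at $\pm R'$. The exposed part of these slices is compact and satisfies a strict inequality, so the union is outer.

We obtain an outer set $O_1$ that equals $S_0$ for large $|y|$. Its projection is $S=S_0\cup S^{2\delta}$, and it contains $S\times[-1,1]$.

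Now apply the Lemma with $\sigma=-1$, $r=1+\delta_2/2$ and $r'=1$, and take the union of the funnel with $P$. By (iii), for large $y$ the high part of the funnel's boundary is hidden in $P$. By (ii), we can deform this union slowly in $y$, through the sets $P\cup\mathcal A^-_t$ with $1\le t\le r$, until it equals $S_0$.

Use a translate of the result in place of $O_1$ for $y\ll0$, and its half-turn image for $y\gg0$. The new set $O_2$ is outer and still projects onto $S$. By (i), for some $c_0$,
$$O_2\setminus P\subset\{|y|\le c_0+\kappa e^{bz}/b\}. \tag{8}$$

Finally, let $O_0$ be obtained by replacing the intersection of $O_2$ with each line in the $y$-direction by its convex hull. On $\{y>-1\}$ this is the union of the translates of $O_2$ in the direction $-y$, and similarly on $\{y<1\}$. So $O_0$ is outer, and it satisfies (8). It contains a uniform neighbourhood of $\ell=\{x=y=0\}$.

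The complement of $S$ consists of the interiors of the two small arches with $S_0$ removed. Comparing slopes shows that the middle cap crosses the inner leg of each small arch once, that $\partial\mathcal A_1^-$ crosses its outer leg once, and that the thin cap crosses $\partial\mathcal A_1^-$ once. So this complement is the union of two open disks $G_+$ and $G_-$, lying in $x>0$ and $x<0$ respectively.

The set $X\setminus O_0$ is the union of the open sets $U_+$ and $U_-$ of points from which the ray in the direction $+y$, respectively $-y$, misses $O_0$. Each is homotopy equivalent to the complement of $P$ in the plane, and so is contractible. Their intersection is $(G_+\cup G_-)\times\mathbb R$. Hence $X\setminus O_0$ is homotopy equivalent to a circle linking $\ell$ once.

### The inner barrier

Apply the Lemma with $\sigma=1$, $r=1+3\delta_2$ and $r'=1+2\delta_2$. Translate the funnel by $c_0+1$ in $y$ to obtain $I_+$, and let $I_-$ be its half-turn image. By (i), (6) and (8), both miss $O_0$.

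Let $Q_+$ be the closed region enclosed by the arch over $(1-\delta_1,1-2\delta_2)$ with $\eta=-h/2$ and $\mu=T$. Let $Q_-$ be its half-turn image. By (5), these regions have $\mathcal H=H$, so they are inner.

The region $Q_+$ lies at heights with $e^{-az}\le C\delta_1$, and within $C\delta_1$ of $x=1$. It also lies in
$$\{x\le1-2\delta_2+\kappa'e^{-az}/a\}$$
for some $\kappa'<\kappa$. At these heights, the leg of $\mathcal A_1^-$ is $x=1+(\kappa/a+o(1))e^{-az}$. Hence $Q_\pm\subset G_\pm$.

The legs of $Q_+$ overhang its interval by a fixed multiple of $\delta_1$, so $Q_+$ reaches beyond $x=1+3\delta_2$. By (ii), each of $Q_\pm$ meets each of $I_\pm$ in an unbounded set. Thus
$$I_0=I_+\cup Q_+\cup I_-\cup Q_-$$
is a ring around $\ell$.

Let $O'$ be the cap over $[1-\frac32\delta,1-\frac14\delta]$ and let $I'$ be the cap over $[1-\frac12\delta,1-\frac12\delta_1]$. They overlap. The first overlaps $P$ and misses $I_0$. The second meets $Q_+$ in an unbounded set and misses $O_0$. Define $I$ and $O$ by (4).

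Condition (c) holds as in Section 4. The set $Y\setminus O$ is an infinite chain of lifts of $U_\pm$, glued along lifts of $G_\pm\times\mathbb R$. All these pieces remain contractible when lifts of $O'$ are removed, so (b) holds.

The set $\Pi^{-1}(I_0)$ is a locally finite chain of one-ended sets, with consecutive ones meeting in unbounded sets. The set $\tau I'$ is attached to it in the same way. So $I$ has one end, and (a) holds.

Condition (d) was proved in Section 4. The Proposition applies, and the proof of the Theorem is complete. ∎

## References

[1] L. Andersson and J. Metzger, *The area of horizons and the trapped region*, Comm. Math. Phys. 290 (2009).

[2] T. H. Colding and W. P. Minicozzi II, *The Calabi–Yau conjectures for embedded surfaces*, Ann. of Math. 167 (2008).

[3] B. Coskunuzer, *Non-properly embedded minimal planes in hyperbolic 3-space*, arXiv:1101.3843.

[4] B. Coskunuzer, W. H. Meeks III and G. Tinaglia, *Non-properly embedded $H$-planes in $\mathbb H^3$*, arXiv:1503.04641.

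[5] B. Coskunuzer, W. H. Meeks III and G. Tinaglia, *Non-properly embedded $H$-planes in $\mathbb H^2\times\mathbb R$*, arXiv:1609.08568.

[6] M. Eichmair, *Existence, regularity, and properties of generalized apparent horizons*, Comm. Math. Phys. 294 (2010).

[7] G. Huisken and T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[8] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[9] W. H. Meeks III, P. Mira, J. Pérez and A. Ros, *Isoperimetric domains of large volume in homogeneous three-manifolds*, Adv. Math. 264 (2014).

[10] W. H. Meeks III and J. Pérez, *Constant mean curvature surfaces in metric Lie groups*, Contemp. Math. 570 (2012).

[11] W. H. Meeks III and G. Tinaglia, *The geometry of constant mean curvature surfaces in $\mathbb R^3$*.

[12] M. Rodríguez and G. Tinaglia, *Non-proper complete minimal surfaces embedded in $\mathbb H^2\times\mathbb R$*, arXiv:1211.5692.

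[13] H. Rosenberg, R. Souam and E. Toubiana, *General curvature estimates for stable $H$-surfaces in 3-manifolds and applications*, J. Differential Geom. 84 (2010).
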